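\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HR}{\mathrm{HR}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\rH}{\overline{\mathrm{H}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\sT}{\mathsf{T}}
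\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\bA}{\bar{A}}

\begin{document}

\title{Derived Character Maps in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss described the $n$-dimensional representation homology of an $\infty$-group in topological terms for $n=1$ and, when the classifying space is simply connected of finite type, for $n=\infty$. We treat every $n$ and every $\infty$-group. In characteristic zero, we assemble representation homology from the equivariant homology of the free loop space and the twisted homology of extended powers of the based loop space. The derived character map is an edge map of the resulting spectral sequence. We prove that no single space can replace this spectral sequence: over an algebraically closed field, representation homology with coefficients in a group scheme $G$ is the homology of a functorial space exactly when $G$ is diagonalizable. We then find the optimal stable range of every isotypic component, and show that the stable character map is an isomorphism if and only if the classifying space is simply connected. As an application, we obtain a functorial free resolution of the ring of matrix invariants and prove a conjecture of Budzik and Gaiotto on trace relations.
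\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a discrete group and $k$ a field of characteristic zero. Two classical theorems govern the functions on the variety of $n$-dimensional characters of $\Gamma$. The first \cite{Pr} says that every such function is a polynomial in traces of group elements. The second \cite{Pr,Ra} says that all relations among traces of generic $n\times n$ matrices follow from the identity $\Phi_{n+1}=0$, where
\begin{equation}\label{Phi}
\Phi_m(a_1,\ldots,a_m):=\sum_{\sigma\in S_m}\sgn(\sigma)\prod_{(i_1\ldots i_l)}\langle a_{i_1}\cdots a_{i_l}\rangle\,.
\end{equation}
Here $\langle a\rangle$ stands for the trace of $a$, and the product runs over the cycles of $\sigma$.

The derived counterpart of the coordinate ring of $\Rep_n(\Gamma)$ is the \emph{representation homology} $\HR_*(\Gamma,\GL_n)$ of \cite{BRY}. It makes sense for any homotopy simplicial group $\Gamma$ and depends only on $X=B\Gamma$, which can be an arbitrary pointed connected space. In \cite{BR}, Berest and Ramadoss extended characters to \emph{derived character maps} $\Tr_n$, defined on the cyclic homology of $k[\Gamma]$. Reduced cyclic homology is the reduced $S^1$-equivariant homology of the free loop space $\cL X$. Writing $\Lambda$ for the graded symmetric algebra, we thus have algebra maps
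\begin{equation}\label{LTr}
\Lambda\Tr_n:\ \sT_*(X):=\Lambda[\,\rHC_*(k[\Gamma])\,]\cong\Lambda[\,\rH^{S^1}_*(\cL X)\,]\ \to\ \HR_*(\Gamma,\GL_n)^{\GL_n}.
\end{equation}

The main results of \cite{BR} concern the two extreme values of $n$. For $n=1$ and any commutative ring $k$, there is a natural isomorphism
\begin{equation}\label{n1}
\HR_*(\Gamma,\GL_1)\cong\Ho_*(\Omega\,\SP^\infty(X);k)\,,
\end{equation}
and $\Tr_1$ comes from a map of spaces \cite[Theorems 1.1 and 1.2]{BR}. For $n=\infty$, the limit
\begin{equation}\label{ninf}
\Lambda\Tr_\infty:\ \sT_*(X)\ \to\ \varprojlim_n\,\HR_*(\Gamma,\GL_n)^{\GL_n}
\end{equation}
is an isomorphism when $X$ is simply connected of finite rational type \cite[Theorem 1.3]{BR}. Subsequent work has developed the commutative case. The relation of $\HR_*(\Gamma,\GL_1)$ to symmetric homology was completed in \cite{BR2,ACGMP,BR3}, and Berest, Ramadoss and Wood \cite{BRW} extended \eqref{n1} to all diagonalizable group schemes. To our knowledge, no description in terms of loop spaces was known for $1<n<\infty$.

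Our first goal is to give one, with no hypothesis on $X$. For partitions $\alpha,\beta$ of the same integer $d\ge0$, with Specht modules $\sS^\alpha,\sS^\beta$, put
\begin{equation}\label{Hab}
\Ho^{\alpha,\beta}_*(\Omega X):=\rH_*\big((\Omega X)^{\wedge d}_{hS_d}\,;\ \sS^\alpha\otimes\sS^\beta\big)\,.
\end{equation}
This means the homology of $ES_d\times_{S_d}(\Omega X)^d$ relative to the fat wedge, with local coefficients pulled back from $BS_d$. The classical \emph{modification rule}, recalled in Section~\ref{S2.2}, assigns to $(\alpha,\beta)$ a number $i_n(\alpha,\beta)\in\{0,1,\ldots,\infty\}$ and, when this number is finite, an irreducible representation $V_{\tau_n(\alpha,\beta)}$ of $\GL_n$. Finally, if $\nu$ is a partition with $s$ boxes on its diagonal, let $\nu[n]$ be obtained by inserting $n$ rows of length $s$ below the $s$-th row. We write $\nu'$ for the conjugate of $\nu$.

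\begin{theorem}\label{TA}
Let $k$ be a field of characteristic zero. For every homotopy simplicial group $\Gamma$ and every $n\ge1$, there is a natural first quadrant spectral sequence of $\GL_n$-equivariant $\sT_*(X)$-modules
\begin{equation}\label{ss}
E^1_{p,*}=\sT_*(X)\otimes\bigoplus_{i_n(\alpha,\beta)=p}\Ho^{\alpha,\beta}_*(\Omega X)\otimes V_{\tau_n(\alpha,\beta)}\ \Longrightarrow\ \HR_{p+*}(\Gamma,\GL_n)\,,
\end{equation}
where $X=B\Gamma$ and $|\alpha|=|\beta|$. Its invariant part is
\begin{equation}\label{ssinv}
E^1_{p,*}=\sT_*(X)\otimes\bigoplus_{\nu\vdash p}\Ho^{\nu[n],\,\nu'[n]}_*(\Omega X)\ \Longrightarrow\ \HR_{p+*}(\Gamma,\GL_n)^{\GL_n},
\end{equation}
and the edge map of \eqref{ssinv} is $\Lambda\Tr_n$.
\end{theorem}

Since $\sT_*(X)$ is the homology of $\SP^\infty(ES^1_+\wedge_{S^1}\cL X)$, every summand of \eqref{ss} is the homology of an explicit pair of spaces with local coefficients. The theorem comes from a natural model at the level of chains (Theorem~\ref{model}).

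One would prefer a single space in place of a spectral sequence, as in \eqref{n1}. Our second result shows that this is impossible for every $n\ge2$, and that the theorem of \cite{BRW} covers all cases in which it can be done.

\begin{theorem}\label{TB}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$ of any characteristic. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is diagonalizable;
\item[(b)] $\HR_*(\Gamma,G)$ is naturally isomorphic to $\Ho_*(F(\Gamma);k)$ for a functor $F$ with values in spaces;
\item[(c)] on finitely generated free groups, $\HR_0(\Gamma,G)$ is naturally the zeroth homology of a functorial pair of spaces with coefficients in a functorial local system.
\end{enumerate}
For $n\ge2$ and any field $k$, condition {\rm(c)} fails both for $\HR_0(\Gamma,\GL_n)$ and for $\HR_0(\Gamma,\GL_n)^{\GL_n}$.
\end{theorem}

Now let $k$ again have characteristic zero. When $X$ is simply connected, the columns $p>0$ of \eqref{ss} vanish in a range, and we obtain isomorphisms for finite $n$. Write $\ell(\lambda)$ for the number of rows of $\lambda$. The irreducible representations $V_{\lambda,\mu}$ of $\GL_n$ are indexed by pairs with $\ell(\lambda)+\ell(\mu)\le n$, and only those with $|\lambda|=|\mu|$ occur in \eqref{ss}.

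\begin{theorem}\label{TC}
Let $X=B\Gamma$ be simply connected, and let $r\ge1$ be such that $\rH_i(X;k)=0$ for $i\le r$.

$(1)$ For every $q<r(n+2)$ there is an exact sequence
$$
0\to\big[\Lambda^{n+1}\rH_*(\Omega X)\big]_q\xrightarrow{\ \Phi_{n+1}\ }\sT_q(X)\xrightarrow{\ \Lambda\Tr_n\ }\HR_q(\Gamma,\GL_n)^{\GL_n}\to0\,,
$$
and $\Lambda\Tr_n$ is also onto in degree $r(n+2)$. In particular, $\Lambda\Tr_n$ is bijective in degrees below $r(n+1)$, and its kernel in degree $r(n+1)$ is $\Lambda^{n+1}\Ho_r(\Omega X)$.

$(2)$ Let $\ell(\lambda)+\ell(\mu)\le n$ and $|\lambda|=|\mu|$, and put $e=|\lambda|+n+1-\ell(\lambda)-\ell(\mu)$. The edge map
$$
\sT_*(X)\otimes\Ho^{\lambda,\mu}_*(\Omega X)\ \to\ \Hom_{\GL_n}\big(V_{\lambda,\mu},\,\HR_*(\Gamma,\GL_n)\big)
$$
is bijective in degrees below $re$ and surjective in degree $re$. It is not injective in degree $re$ when $X$ is a wedge of $e$ spheres of dimension $r+1$.
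\end{theorem}

The least value of $e$ is $\lceil n/2\rceil+1$, so part (2) computes all of $\HR_q(\Gamma,\GL_n)$ for $q<r(\lceil n/2\rceil+1)$. We can also settle exactly when \eqref{ninf} is an isomorphism.

\begin{theorem}\label{TD}
The stable character map \eqref{ninf} is an isomorphism if and only if $B\Gamma$ is simply connected.
\end{theorem}

Thus the finiteness hypothesis of \cite[Theorem 1.3]{BR} is unnecessary, while simple connectivity is necessary. The assumption on the characteristic cannot be dropped either (Remark~\ref{charp}). Two questions are left open. We do not give closed formulas for all the differentials of \eqref{ss}, and we do not claim that the surjectivity bounds in Theorem~\ref{TC} are optimal.

Our construction applies to any augmented DG algebra, and it has a consequence in classical invariant theory. For a free algebra, the invariant part of the first page is a functorial free resolution of the ring of matrix invariants over the free trace algebra (Corollary~\ref{free}). Its first two terms are the theorems of Procesi and Razmyslov. The third proves the presentation of the module of trace relations conjectured by Budzik and Gaiotto in \cite[\S2.2]{BG} (Corollary~\ref{BGconj}). Resolutions of this module had been explored by computer in \cite{Lee}.

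The proof of Theorem~\ref{TA} uses the bar model of \cite{BKR,BR1} and the computation of Koszul homology by Sam, Snowden and Weyman \cite{SSW}, which extends Lascoux's resolution \cite{La}. The new step is to recognize their Koszul complexes in the fibre of the derived character map. For $n\to\infty$, the formula in Theorem~\ref{TC}(2) is Koszul dual to Hanlon's formula for the homology of $\mathfrak{gl}_\infty$ of a non-unital algebra \cite{Ha,Co}. Related complexes occur in the work of Dotsenko \cite{Do} and Powell \cite{Po} on Lie algebras of derivations.

Here is the plan of the paper. Section~\ref{S2} recalls the theorem of \cite{SSW} and draws one combinatorial consequence. Section~\ref{S3} sets up the bar model and compares it with the definitions of \cite{BR}. Theorem~\ref{TA} and the application to trace relations are proved in Section~\ref{S4}, Theorem~\ref{TB} in Section~\ref{S5}, and Theorems~\ref{TC} and~\ref{TD} in Section~\ref{S6}.

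\section{Littlewood Complexes}\label{S2}

This section contains the representation theory that we need. Theorem~\ref{SSW} is quoted from the literature. Lemma~\ref{first} locates the first term outside the stable range.

\subsection{Notation and conventions}\label{S2.1}
Except in Section~\ref{S5} and Remark~\ref{charp}, $k$ is a field of characteristic zero. Complexes are graded homologically, $s$ denotes suspension, and the Koszul sign rule is in force. We put $V=k^n$ and $M_n=\mathrm{End}(V)$. A pair of partitions $(\lambda,\mu)$ is \emph{admissible} if $\ell(\lambda)+\ell(\mu)\le n$. In that case $V_{\lambda,\mu}$ is the irreducible representation of highest weight $(\lambda_1,\lambda_2,\ldots,0,\ldots,-\mu_2,-\mu_1)$.

We use the formalism of Schur functors. Suppose a complex is built from the tensor powers of a complex $W$ by shifts and linear combinations of permutations of factors. Then it has the form $\bigoplus_d(W^{\otimes d}\otimes C_d)_{S_d}$. The complex $C_d$ is its \emph{multilinear part}: take $W=k^d$ in degree $0$ and extract the weight $(1,\ldots,1)$. Maps built in the same way are determined by their multilinear parts. Such functors commute with homology. For $\alpha,\beta\vdash d$ we write
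$$
\sD_{\alpha,\beta}(W):=(W^{\otimes d}\otimes\sS^\alpha\otimes\sS^\beta)_{S_d}\,.
$$
By the K\"unneth theorem, \eqref{Hab} equals $\sD_{\alpha,\beta}(\rH_*(\Omega X))$.

\subsection{The modification rule}\label{S2.2}
If $(\alpha,\beta)$ is admissible, put $i_n(\alpha,\beta)=0$ and $\tau_n(\alpha,\beta)=(\alpha,\beta)$. Otherwise, let $R_\alpha$ and $R_\beta$ be the border strips with $\ell(\alpha)+\ell(\beta)-n-1$ boxes that start at the first box in the last row of $\alpha$ and $\beta$, respectively. Suppose that both strips exist and are nonempty, and that their removal leaves partitions $\tilde\alpha,\tilde\beta$. Then put
$$
i_n(\alpha,\beta)=c(R_\alpha)+c(R_\beta)-1+i_n(\tilde\alpha,\tilde\beta)\,,\qquad\tau_n(\alpha,\beta)=\tau_n(\tilde\alpha,\tilde\beta)\,,
$$
where $c(R)$ is the number of columns of $R$. In all other cases put $i_n(\alpha,\beta)=\infty$. Note that $i_n$ vanishes only on admissible pairs.

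Let $U=U'=k^d$. Let $K$ be the free graded commutative algebra on $U\otimes V$ and $U'\otimes V^*$ in degree $0$, with bases $u_{ic}$ and $v_{jc}$, and on $U\otimes U'$ in degree $1$, with basis $\xi_{ij}$. Give it the Koszul differential
$$
\partial\xi_{ij}=\sum_{c=1}^n u_{ic}v_{jc}\,.
$$
Its multiplicity spaces under $\GL(U)\times\GL(U')$ are the \emph{Littlewood complexes}. We write $\mathbb S_\alpha$ for the Schur functor.

\begin{theorem}[Sam--Snowden--Weyman; Lascoux]\label{SSW}
There are equivariant isomorphisms
\begin{align*}
\Ho_p(K)&\cong\bigoplus_{i_n(\alpha,\beta)=p}\mathbb S_\alpha U\otimes\mathbb S_\beta U'\otimes V_{\tau_n(\alpha,\beta)}\,,\\
\Ho_p(K)^{\GL_n}&\cong\bigoplus_{\nu\vdash p}\mathbb S_{\nu[n]}U\otimes\mathbb S_{\nu'[n]}U'\,.
\end{align*}
\end{theorem}

The first formula is the main theorem of \cite[\S5]{SSW}. The second is Lascoux's resolution of the variety of matrices of rank at most $n$; see \cite{La} and \cite[\S6.1]{We}. Everything here is defined over $\mathbb Q$, so the statements hold over $k$.

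Let $\sK_d\subset K$ be the subcomplex of weight $(1,\ldots,1)$ for both $\GL(U)$ and $\GL(U')$, with the diagonal action of $S_d$. For $\alpha\vdash d$, this weight space of $\mathbb S_\alpha(k^d)$ is $\sS^\alpha$. Hence
\begin{equation}\label{HK}
\Ho_p(\sK_d)\cong\bigoplus_{\alpha,\beta\vdash d,\ i_n(\alpha,\beta)=p}\sS^\alpha\otimes\sS^\beta\otimes V_{\tau_n(\alpha,\beta)}\,.
\end{equation}

\begin{lemma}\label{first}
Let $(\lambda,\mu)$ be admissible, and put $h=n+1-\ell(\lambda)-\ell(\mu)$. Every non-admissible pair with $\tau_n(\alpha,\beta)=(\lambda,\mu)$ satisfies $|\alpha|\ge|\lambda|+h$. Equality holds for exactly one pair, obtained by appending $h$ rows of length one to both $\lambda$ and $\mu$. This pair has $i_n=1$.
\end{lemma}

\begin{proof}
Let $(\alpha_1,\beta_1)$ be the last non-admissible pair in the recursion, and put $j=\ell(\alpha_1)+\ell(\beta_1)-n-1$. Removing $j$ boxes destroys at most $j$ rows, so
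$$
\ell(\lambda)+\ell(\mu)\ge\ell(\alpha_1)+\ell(\beta_1)-2j=n+1-j\,.
$$
Thus $j\ge h$, and $|\alpha|\ge|\alpha_1|=|\lambda|+j\ge|\lambda|+h$. Equality forces $(\alpha,\beta)=(\alpha_1,\beta_1)$, and it forces each strip to consist of $h$ whole rows of length one. Conversely, the rule sends this pair to $(\lambda,\mu)$ in one step, with $i_n=1$.
\end{proof}

\section{Representation and Cyclic Homology via the Bar Construction}\label{S3}

We recall from \cite{BKR,BR1} an explicit DG algebra that computes representation homology, together with its character map. We then check that for group algebras it agrees with the construction of \cite{BR}. The comparison of character maps is announced without proof in \cite[Remark 3.4]{BR}, so we include an argument.

\subsection{The bar model}
Let $A=k\oplus\bA$ be a non-negatively graded augmented DG algebra. Let $B=\bigoplus_{m\ge1}(s\bA)^{\otimes m}$ be its reduced bar construction, with elements $[a_1|\cdots|a_m]$, differential $d_B$ and reduced coproduct $\gamma\mapsto\sum\gamma'\otimes\gamma''$. Define
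$$
\cR=\cR_n(A):=\Lambda(s^{-1}B\otimes M_n^*)\,.
$$
Its generators are the entries $x_{bc}(\gamma)$ of matrices $x(\gamma)$ of degree $|\gamma|-1$, which depend linearly on $\gamma\in B$. The differential is
\begin{equation}\label{diff}
\partial x(\gamma)=-x(d_B\gamma)-\sum(-1)^{|\gamma'|}\,x(\gamma')\,x(\gamma'')\,.
\end{equation}
This is the representation functor applied to the cobar--bar resolution of $A$, so $\Ho_*(\cR)$ is the representation homology of $A$ \cite{BKR}. For an ordinary algebra, $\Ho_0(\cR)=\cO[\Rep_n(A)]$, and the universal representation is $a\mapsto x[a]$ on $\bA$.

We give $x_{bc}[a_1|\cdots|a_m]$ \emph{weight} $m$ and \emph{bar degree} $m-1$. Its total degree is its bar degree plus its \emph{internal degree} $\sum|a_i|$. The differential splits as $\partial=\partial_0+\partial_1+\partial_2$, where
\begin{itemize}
\item $\partial_0$ comes from the differential of $A$, and preserves weight and bar degree;
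\item $\partial_1$ is the quadratic term of \eqref{diff}, which preserves weight and lowers bar degree by one;
\item $\partial_2$ comes from the product of $A$, and lowers both weight and bar degree by one.
\end{itemize}

\subsection{Derived character maps}
Let the cyclic group $C_m$ act on $(s\bA)^{\otimes m}$ by rotation, and let $N$ be the sum of its elements. Put
$$
Z:=\bigoplus_{m\ge1}\big((s\bA)^{\otimes m}\big)^{C_m}\subset B\,.
$$
The identity $b'N=Nb$ shows that $Z$ is a subcomplex, and that $N$ identifies Connes' complex of $\bA$ with $s^{-1}Z$. Hence $\Ho_*(s^{-1}Z)=\rHC_*(A)$; see \cite[\S\S2.1--2.2]{L}. Define
$$
\theta:\ s^{-1}Z\to\cR\,,\qquad s^{-1}z\mapsto\Tr\,x(z)\,.
$$
For $z\in Z$, the tensor $\sum z'\otimes z''$ is graded symmetric. By graded cyclicity of the trace, $\sum(-1)^{|z'|}\Tr(x(z')x(z''))$ is then equal to its own negative. Therefore $\partial_1\theta=0$, and $\theta$ is a chain map. It is injective and lands in the span of the generators, so it embeds
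$$
\cT=\cT(A):=\Lambda(s^{-1}Z)
$$
as a DG subalgebra of $\cR^{\GL_n}$. We have $\Ho_*(\cT)=\Lambda[\rHC_*(A)]$.

\subsection{Homotopy simplicial groups}
By Badzioch's rigidification theorem \cite{Ba}, we may assume that $\Gamma$ is a strict simplicial group. Let $A_\Gamma$ be the DG algebra of normalized chains on $\Gamma$. Then $\Ho_*(\bA_\Gamma)=\rH_*(\Omega X)$.

\begin{proposition}\label{comp}
There is a natural $\GL_n$-equivariant isomorphism of algebras
$$
\Ho_*(\cR_n(A_\Gamma))\cong\HR_*(\Gamma,\GL_n)
$$
under which $\theta$ induces the map $\Tr_n$ of \cite[Definition 3.5]{BR} on $\rHC_*(k[\Gamma])$.
\end{proposition}

\begin{proof}
Let $\fG$ be the category of finitely generated free groups $\langle m\rangle$. The $\infty$-category of simplicial groups is freely generated by $\fG$ under sifted colimits. Hence functors on it that preserve sifted colimits, and natural transformations between them, are determined by their restrictions to $\fG$ \cite[5.5.8.15 and 5.5.9.3]{Lu}. We apply this to functors with values in connective complexes, or in connective commutative DG algebras with $\GL_n$-action. In the latter case, sifted colimits are computed on underlying complexes.

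The functor that defines $\HR_*(\Gamma,\GL_n)$ is the extension of $\langle m\rangle\mapsto\cO(\GL_n^m)$ by sifted colimits \cite[Theorem 4.2]{BRY}. The functors $\cR_n(A_\Gamma)$ and $s^{-1}Z$ also preserve weak equivalences and sifted colimits. Indeed, $\Gamma\mapsto\bA_\Gamma$ has these properties, and both complexes have exhaustive filtrations by weight whose quotients are Schur functors of $\bA_\Gamma$.

The group algebra of $\langle m\rangle$ is formally smooth, and its representation homology is $\cO(\GL_n^m)$, concentrated in degree $0$. (See the proof of \cite[Lemma 2.2]{BR2}, which uses \cite[Theorem 21]{BFR}.) Projection to $\Ho_0$ therefore identifies our two algebra-valued functors on $\fG$, and hence everywhere.

The reduced cyclic complex of $k[\Gamma]$ used in \cite{BR} is naturally quasi-isomorphic to $s^{-1}Z$, by the shuffle map and \cite[2.1.5 and 6.2.8]{L}. Thus $\theta$ and $\Tr_n$ are natural transformations between the same two functors. On $\fG$ their source is connective and their target is concentrated in degree $0$, so they are determined by their effect on $\Ho_0$. There both send the class of $g-1$ to the function $\varrho\mapsto\Tr\,\varrho(g)-n$.
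\end{proof}

\section{Loop Space Model for Representation Homology}\label{S4}

We now prove Theorem~\ref{TA}. The algebra $\cR$ is free over $\cT$. We first identify the homology of its fibre, in each weight, with that of a Littlewood complex. We then transfer the remaining part of the differential. The last subsection treats free algebras.

\subsection{The fibre of the character map}
The image of $\theta$ is $s^{-1}Z\otimes k\,\Tr\subset s^{-1}B\otimes M_n^*$. In weight $m$, it is the image of the projector $\frac1mN\otimes\mathrm{pr}$, where $\mathrm{pr}$ is the equivariant projection of $M_n^*$ onto $k\,\Tr$. Let $\cQ$ be the free graded commutative algebra on the kernel of this projector. It is stable under $\partial_0$ and $\GL_n$. As graded algebras,
$$
\cR=\cT\otimes\cQ\,,\qquad\cQ\cong\cR/\cT^+\cR\,,
$$
where $\cT^+$ is the augmentation ideal. Since $\partial_1$ vanishes on $\cT$, it induces a differential $\delta$ on $\cQ$. Neither $\cQ$ nor $\delta$ involves the product of $A$. By Section~\ref{S2.1},
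\begin{equation}\label{Qd}
(\cQ,\,\partial_0+\delta)=\bigoplus_{d\ge0}(\bA^{\otimes d}\otimes\sQ_d)_{S_d}\,,
\end{equation}
where $\sQ_d$ is a finite complex of $S_d\times\GL_n$-modules, graded by bar degree and independent of $A$.

\begin{proposition}\label{key}
There is an $S_d\times\GL_n$-equivariant quasi-isomorphism $\sK_d\to\sQ_d$.
\end{proposition}

\begin{proof}
Take $\bA=k^d$, with basis $a_1,\ldots,a_d$ in degree $0$ and with zero product. Then $\partial=\partial_1$, and $\sQ_d$ is the multilinear part of $\cQ$. Adjoin to $\cR$ free generators $y(z)$ of degree $|z|$, linear in $z\in Z$, with $\partial y(z)=\Tr\,x(z)$. The result is
$$
\widetilde\cQ=\cR\otimes_{\cT}\big(\cT\otimes\Lambda(Z)\big)\,.
$$
The Koszul complex $\cT\otimes\Lambda(Z)$ is a resolution of $k$, and $\cR$ is semi-free over $\cT$. Therefore $\widetilde\cQ\to\cR\otimes_\cT k=\cQ$ is a quasi-isomorphism. It remains to identify the multilinear part of $\widetilde\cQ$ with $\sK_d$.

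Define an algebra map $\psi:\widetilde\cQ\to K$ by
\begin{align*}
x_{bc}[a_{i_1}|\cdots|a_{i_m}]&\ \mapsto\ v_{i_1b}\,\xi_{i_1i_2}\cdots\xi_{i_{m-1}i_m}\,u_{i_mc}\,,\\
y\big(N[a_{i_1}|\cdots|a_{i_m}]\big)&\ \mapsto\ (-1)^{m-1}\,\xi_{i_1i_2}\cdots\xi_{i_{m-1}i_m}\,\xi_{i_mi_1}\,.
\end{align*}
The second formula is well defined, because rotating the indices by one step multiplies both sides by $(-1)^{m-1}$. The map $\psi$ is equivariant for $S_d\times\GL_n$.

We check that $\psi$ is a chain map. By \eqref{diff},
$$
\partial x[a_{i_1}|\cdots|a_{i_m}]=\sum_{j=1}^{m-1}(-1)^{j-1}\,x[a_{i_1}|\cdots|a_{i_j}]\;x[a_{i_{j+1}}|\cdots|a_{i_m}]\,.
$$
The $j$-th term corresponds to applying the Koszul differential to $\xi_{i_ji_{j+1}}$. For the second formula, put $\gamma_j=[a_{i_{j+1}}|\cdots|a_{i_m}|a_{i_1}|\cdots|a_{i_j}]$. Applying $\partial$ to the $j$-th factor of the cycle and moving the last $m-j$ factors to the front gives
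$$
\partial(\xi_{i_1i_2}\cdots\xi_{i_mi_1})=\sum_{j=1}^m(-1)^{(j-1)(m-j+1)}\,\psi(\Tr\,x(\gamma_j))\,.
$$
On the other hand, $N[a_{i_1}|\cdots|a_{i_m}]=\sum_j(-1)^{j(m-j)}\gamma_j$. The two signs differ by $(-1)^{m-1}$ for every $j$, as required.

Finally, consider a monomial in $\sK_d$, and draw an arrow $i\to j$ for each factor $\xi_{ij}$. Every vertex $i\in\{1,\ldots,d\}$ has either exactly one outgoing arrow or exactly one factor $u_{ic}$, but not both. The same holds for incoming arrows and factors $v_{ib}$. The graph is thus a disjoint union of oriented cycles and oriented paths, with a matrix index at each end of each path. Up to sign, such monomials are exactly the images under $\psi$ of the basic multilinear monomials in the $x$'s and $y$'s. So $\psi$ is bijective on multilinear parts.
\end{proof}

\subsection{The spectral sequence}
For a complex $W$, put
$$
\sL_p(W):=\bigoplus_{|\alpha|=|\beta|,\ i_n(\alpha,\beta)=p}\sD_{\alpha,\beta}(W)\otimes V_{\tau_n(\alpha,\beta)}\,.
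$$
By Theorem~\ref{SSW},
\begin{equation}\label{Linv}
\sL_p(W)^{\GL_n}=\bigoplus_{\nu\vdash p}\sD_{\nu[n],\nu'[n]}(W)\,.
\end{equation}
For $p=0$ this is $k$. For $p=1$ it is $\Lambda^{n+1}W$, since both Specht modules are the sign representation of $S_{n+1}$. For $p\ge2$, every summand has at least $n+2$ tensor factors $W$.

\begin{theorem}\label{model}
Let $A$ be a non-negatively graded augmented DG algebra, and let $d_0$ be the tensor product differential on
$$
\mathcal M:=\cT\otimes\bigoplus_{p\ge0}s^p\,\sL_p(\bA)\,.
$$
There is a natural $\cT$-linear operator $D$ on $\mathcal M$ that strictly lowers $p$ and satisfies $(d_0+D)^2=0$. There is also a natural quasi-isomorphism of DG $\cT$-modules $(\mathcal M,d_0+D)\to\cR$ that extends the inclusion of $\cT$. Both are $\GL_n$-equivariant.
\end{theorem}

\begin{proof}
Representations of $S_d\times\GL_n$ are semisimple. We can therefore choose, once and for all, an equivariant contraction of each $\sQ_d$ onto its homology. Equip $\cR=\cT\otimes\cQ$ with the tensor product differential $\partial^\circ$ of $(\cT,\partial)$ and $(\cQ,\partial_0+\delta)$. By \eqref{Qd}, Proposition~\ref{key} and \eqref{HK}, our contractions induce natural $\cT$-linear maps
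$$
\mathsf i:(\mathcal M,d_0)\to(\cR,\partial^\circ)\,,\qquad\mathsf p:(\cR,\partial^\circ)\to(\mathcal M,d_0)\,,\qquad\mathsf h:\cR\to\cR\,,
$$
with $\mathsf p\mathsf i=1$ and $1-\mathsf i\mathsf p=\partial^\circ\mathsf h+\mathsf h\partial^\circ$. The homotopy $\mathsf h$ preserves the weight of the factor $\cQ$ and raises its bar degree by one.

The operator $\partial'=\partial-\partial^\circ$ is a derivation that vanishes on $\cT$, so it is $\cT$-linear. If $f\in\cQ$ has weight $d$ and bar degree $p$, then
$$
\partial'f=(\partial_1f-\delta f)+\partial_2f\,.
$$
The first summand lies in $\cT^+\otimes\cQ$ and has total weight $d$. The second has total weight $d-1$. Both have total bar degree $p-1$. Hence $\partial'$ strictly lowers both the weight and the bar degree of the factor $\cQ$.

It follows that $\mathsf h\partial'$ is locally nilpotent, and the homological perturbation lemma applies (see, e.g., \cite{Cr}). It says that for
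\begin{equation}\label{HPL}
\mathsf i'=\sum_{j\ge0}(-\mathsf h\partial')^j\,\mathsf i\,,\qquad D=\mathsf p\,\partial'\,\mathsf i'\,,
\end{equation}
the operator $d_0+D$ is a differential and $\mathsf i':(\mathcal M,d_0+D)\to(\cR,\partial)$ is a homotopy equivalence. Each term of $D$ contains one more $\partial'$ than $\mathsf h$, so $D$ lowers $p$. Since $\partial'$ vanishes on $\cT$, the map $\mathsf i'$ restricts to the inclusion there. Naturality, equivariance and $\cT$-linearity are clear from \eqref{HPL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
Filter $\mathcal M$ by $p$. The filtration is bounded below and finite in each degree. It gives a convergent first quadrant spectral sequence
\begin{equation}\label{ssA}
E^1_{p,*}=\Lambda[\rHC_*(A)]\otimes\sL_p(\Ho_*(\bA))\ \Longrightarrow\ \Ho_{p+*}(\cR)\,.
\end{equation}
For $A=A_\Gamma$, this is \eqref{ss} by Proposition~\ref{comp}. Its invariant part is \eqref{ssinv} by \eqref{Linv}. The edge map of the invariant part is induced by $\cT\subset\cR$, so it equals $\Lambda\Tr_n$, again by Proposition~\ref{comp}.
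\end{proof}

\subsection{Free algebras and trace relations}
For tensor algebras, the spectral sequence becomes a resolution.

\begin{corollary}\label{free}
Let $A=T(W)$ be the tensor algebra of a non-negatively graded vector space, with zero differential, and let $\sT=\Lambda(\bA/[\bA,\bA])$. Then $(E^1,d^1)$ is a free resolution
$$
\cdots\to\sT\otimes\sL_2(\bA)\to\sT\otimes\sL_1(\bA)\to\sT\otimes\sL_0(\bA)\to\Lambda(W\otimes M_n^*)\to0
$$
of $\sT$-modules. It is natural for all maps of augmented algebras between tensor algebras.
\end{corollary}

\begin{proof}
Here $\partial_0=0$, so $\partial$ and $d_0+D$ preserve internal degree and lower total bar degree by one. The reduced cyclic homology of a tensor algebra is $\bA/[\bA,\bA]$, in bar degree $0$ \cite[\S3.1]{L}. Thus $E^1_{p,q}$ has bar degree $p$ and internal degree $q$, and $d^j=0$ for $j\ge2$. Since $A$ is cofibrant, $\Ho_*(\cR)=\Lambda(W\otimes M_n^*)$, again in bar degree $0$. Hence $E^2_{p,*}=0$ for $p>0$.
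\end{proof}

For $W=k^m$ in degree $0$, the invariant part of this resolution begins with
\begin{equation}\label{res}
\sT\otimes\mathbb S_{(n+1,1)}(\bA)^{\oplus2}\to\sT\otimes\Sym^{n+1}(\bA)\to\sT\to\cO(M_n^m)^{\GL_n}\to0\,.
\end{equation}
We next identify its first differential. In formula \eqref{Phi}, we now read $\langle a\rangle$ as the image of $a\in\Ho_*(\bA)$ in $\rHC_*(A)$, and we insert Koszul signs.

\begin{lemma}\label{d1}
For every $A$, the differential $d^1:\Lambda^{n+1}\Ho_*(\bA)\to\Lambda[\rHC_*(A)]$ in the invariant part of \eqref{ssA} is $c\,\Phi_{n+1}$. The constant $c$ is nonzero and independent of $A$.
\end{lemma}

\begin{proof}
First let $A=T(k^{n+1})$. The multilinear part of the invariant resolution is
$$
0\to k\to k[S_{n+1}]\to\big((M_n^*)^{\otimes(n+1)}\big)^{\GL_n}\to0\,,
$$
where a permutation stands for the product of traces along its cycles. The nonzero element $\Phi_{n+1}$ lies in the kernel, because $\wedge^{n+1}V=0$. So $d^1=c\,\Phi_{n+1}$ with $c\neq0$. By \eqref{HPL} and Section~\ref{S2.1}, the same formula holds on $\Lambda^{n+1}W$ for $A=T(W)$ and any graded $W$. For general $A$, take $W=\Ho_*(\bA)$ and use naturality along a map $T(W)\to A$ that chooses representing cycles.
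\end{proof}

From now on we rescale the identification $\sL_1^{\GL_n}=\Lambda^{n+1}$ so that $c=1$. Let $A=T(k^m)$, and write $\{b_1,\ldots,b_{n+1}\}$ for a product in $\Sym^{n+1}(\bA)$. Given $a_1,\ldots,a_{n+2}\in\bA$, define elements of $\sT\otimes\Sym^{n+1}(\bA)$ by
\begin{align*}
L_i&=\langle a_i\rangle\,\{a_1,\ldots,\widehat{a_i},\ldots,a_{n+2}\}-\sum_{j\ne i}\{a_1,\ldots,\widehat{a_i},\ldots,a_ia_j,\ldots,a_{n+2}\}\,,\\
R_i&=\langle a_i\rangle\,\{a_1,\ldots,\widehat{a_i},\ldots,a_{n+2}\}-\sum_{j\ne i}\{a_1,\ldots,\widehat{a_i},\ldots,a_ja_i,\ldots,a_{n+2}\}\,.
\end{align*}
In each sum, the product replaces the entry $a_j$.

\begin{corollary}\label{BGconj}
The kernel of $\Phi_{n+1}:\sT\otimes\Sym^{n+1}(\bA)\to\sT$ is generated, as a $\sT$-module, by the pairwise differences of $L_1,\ldots,L_{n+2},R_1,\ldots,R_{n+2}$, for all choices of $a_1,\ldots,a_{n+2}\in\bA$.
\end{corollary}

\begin{proof}
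Sorting permutations by the image, or the preimage, of $i$ shows that every $L_i$ and $R_i$ maps to $\Phi_{n+2}(a_1,\ldots,a_{n+2})$. So the differences lie in the kernel.

By \eqref{res} and naturality, the kernel is generated by specializations of the multilinear syzygies in the free algebra on $a_1,\ldots,a_{n+2}$. Again by \eqref{res}, these syzygies form a space of dimension at most $2\dim\sS^{(n+1,1)}=2n+2$. In this free algebra, a relation $\sum(l_iL_i+r_iR_i)=0$ forces $l_i+r_j=0$ for all $i$ and $j$, including $i=j$. Hence the $L_i$ and $R_i$ span a space of dimension $2n+3$. Their differences span a space of dimension at least $2n+2$, which is therefore the whole space of multilinear syzygies.
\end{proof}

Budzik and Gaiotto \cite[\S2.2]{BG} consider the $\sT$-module generated by symbols $\{a_1,\ldots,a_l\}$ with $l>n$. Its relations are the \emph{open loop equations} $\{a_1,\ldots,a_{l+1}\}=L_i=R_i$ for $l>n$, with $L_i$ and $R_i$ formed as above from $l+1$ entries. They conjecture that the maps $\Phi_l$ identify this module with the ideal of trace relations. The equations eliminate all symbols with $l>n+1$, and they kill the differences in Corollary~\ref{BGconj}. The conjecture follows.

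\section{Obstruction to Topological Realization}\label{S5}

In this section $k$ is a field of any characteristic. We prove Theorem~\ref{TB} by looking only at free groups and at degree zero, where $\HR_0(\langle m\rangle,G)=\cO(G^m)$. The point is that the polynomial identities of matrices are incompatible with a decomposition into path components.

\subsection{Block decompositions}
We first make condition (c) precise. It asks for a functor $F$ from $\fG$ to pairs of spaces, and for local systems of $k$-vector spaces on the $F\langle m\rangle$ that are compatible with pullback. Equivalently, they are pulled back from a single local system on $F\langle0\rangle$.

The zeroth homology of such a pair is a direct sum over the path components that miss the subspace. Each summand is the space of coinvariants of a stalk. Hence the functor $M=\Ho_0(F)$ has the following property:
\begin{enumerate}
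\item[$(*)$] Each $M\langle m\rangle$ is a direct sum of nonzero subspaces, called \emph{blocks}, and every morphism of $\fG$ maps each block either onto a block or to zero.
\end{enumerate}
For constant coefficients, $(*)$ holds even if $F$ only takes values in the homotopy category.

\begin{lemma}\label{blocks}
Let $M$ be a subfunctor of $\langle m\rangle\mapsto\cO(G^m)$ that satisfies $(*)$. Then every $f\in M\langle1\rangle$ satisfies $f(xyz)=f(xzy)$. Moreover, no nonzero $f\in M\langle1\rangle$ satisfies $f(xy)=f(x)+f(y)$.
\end{lemma}

\begin{proof}
For a word $w\in\langle m\rangle$, write $f\mapsto f(w)$ for the induced map $M\langle1\rangle\to M\langle m\rangle$. If $w$ is a nonempty product of distinct generators, this map is injective, as one sees by setting all generators but one equal to $1$. It then carries each block $P$ onto a block $P(w)$.

For the first claim, we may assume that $f$ is a nonzero element of a block $P$. Like any function on $G$, it is a matrix coefficient of a representation of some finite dimension $l$. Put $m=l^2+1$ and $w_\sigma=x_0x_{\sigma(1)}\cdots x_{\sigma(m)}$ for $\sigma\in S_m$. An alternating multilinear form in $m$ variables vanishes on $l\times l$ matrices, so
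$$
\sum_{\sigma\in S_m}\sgn(\sigma)\,f(w_\sigma)=0\,.
$$
Since $f(w_{\mathrm{id}})\ne0$, there is a $\sigma\ne\mathrm{id}$ with $P(w_\sigma)=P(w_{\mathrm{id}})$. Thus $f(w_\sigma)=f'(w_{\mathrm{id}})$ for some $f'\in P$. Setting $x_1=\cdots=x_m=1$ gives $f'=f$. Now choose $1\le i<j\le m$ such that $x_j$ precedes $x_i$ in $w_\sigma$, and set all variables except $x_0,x_i,x_j$ equal to $1$. We get $f(x_0x_jx_i)=f(x_0x_ix_j)$.

For the second claim, suppose that $f\ne0$ is additive, and write $f=\sum_Pf_P$ in terms of blocks. Since $f$ is not constant, some $f_P$ is not constant. Then $f_P(xy)$ depends on both $x$ and $y$. So the block $P(xy)$ differs from every block $P'(x)$ and $P'(y)$. By injectivity, it also differs from $P'(xy)$ for $P'\ne P$. Projecting $f(xy)-f(x)-f(y)=0$ to $P(xy)$ gives $f_P(xy)=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{TB}}
Suppose that $G=\mathrm{Spec}\,k[\mathcal A]$ for an abelian group $\mathcal A$. By \cite[\S6]{BRW}, $\HR_*(\Gamma,G)$ is naturally the homology of $\Omega\,\SP^\infty(B\Gamma,\mathcal A)$, the loop space of the Dold--Thom space with coefficients in $\mathcal A$. Thus (a) implies (b). Clearly (b) implies (c).

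Assume (c), and apply Lemma~\ref{blocks} to $M\langle m\rangle=\cO(G^m)$. The first claim, with $x=1$, shows that $G$ is commutative. The second shows that $\Hom(G,\mathbb G_a)=0$. These two properties characterize the groups of multiplicative type \cite[Theorem 12.18]{Mi}. Since $k$ is algebraically closed, $G$ is diagonalizable.

Finally, for $n\ge2$, the invariant function $\Tr$ on $\GL_n$ does not satisfy $\Tr(xyz)=\Tr(xzy)$. Indeed, this identity would extend to $M_n$, where it fails for the matrix units $e_{11},e_{12},e_{21}$. By Lemma~\ref{blocks}, no subfunctor containing $\Tr$ satisfies $(*)$. \qed

\begin{remark}
The theorem does not exclude coefficient systems that fail to be locally constant. These exist for formal reasons, over any commutative ring. In \cite[\S4.1]{BR}, the space $\Omega\,\SP^\infty(X)$ is modelled by a homotopy colimit over the category $\fG_{\mathbb Z}$ of pairs $(\langle m\rangle,\mathbf k)$ with $\mathbf k\in\mathbb Z^m$. The weight spaces $\cO(\GL_n^m)_{\mathbf k}$ for the centre of $\GL_n^m$ form a functor $\mathcal E_n$ on this category. Shapiro's lemma gives $\HR_*(\Gamma,\GL_n)\cong\Tor_*^{\fG_{\mathbb Z}}(k[\Gamma],\mathcal E_n)$. The functor $\mathcal E_1$ is constant, which yields \eqref{n1}. For $n\ge2$, Theorem~\ref{TB} shows that the transition maps of $\mathcal E_n$ cannot all be isomorphisms.
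\end{remark}

\section{Stable Character Maps}\label{S6}

We return to characteristic zero and deduce Theorems~\ref{TC} and~\ref{TD}. Throughout, $A=A_\Gamma$ and $\rH=\rH_*(\Omega X)$.

\subsection{The stable range}
Under the hypotheses of Theorem~\ref{TC}, $\rH$ vanishes in degrees below $r$. Filter $s^{-1}Z$ by weight. The quotient of weight one has homology $\rH$. The quotient of weight $m\ge2$ has homology only in degrees at least $m(r+1)-1\ge2r+1$. Hence
\begin{equation}\label{low}
\rH_j\xrightarrow{\ \sim\ }\rHC_j(A)\qquad\text{for }j<2r\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TC}]
(1) Consider \eqref{ssinv} in the rows $q<r(n+2)$. By \eqref{Linv}, we have $E^1_{p,q}=0$ for $p\ge2$. Since $\rHC_*(A)$ vanishes below degree $r$, we also have $E^1_{1,q}=[\Lambda^{n+1}\rH]_q$.

By Lemma~\ref{d1}, $d^1=\Phi_{n+1}$ on this group. The component of $\Phi_{n+1}$ in $\Lambda^{n+1}\rHC_*(A)$ is the term $\sigma=\mathrm{id}$, which is the $(n+1)$-st power of the map $\rH\to\rHC_*(A)$. In an element of $[\Lambda^{n+1}\rH]_q$, every factor has degree less than $2r$. So this component is injective by \eqref{low}.

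Therefore $E^2_{p,q}=0$ for $p\ge1$ and $q<r(n+2)$. It follows that the edge map is onto in degrees up to $r(n+2)$, and that its kernel in degrees below $r(n+2)$ is the image of $d^1$.

(2) Consider the $V_{\lambda,\mu}$-component of \eqref{ss}. Its column $p=0$ is $\sT_*(X)\otimes\sD_{\lambda,\mu}(\rH)$. By Lemma~\ref{first}, every summand with $p\ge1$ has at least $e$ tensor factors $\rH$. So $E^1_{p,q}=0$ for $p\ge1$ and $q<re$. This gives bijectivity below degree $re$ and surjectivity in degree $re$.

Now let $X$ be a wedge of $e$ spheres of dimension $r+1$. By the Bott--Samelson theorem, there is a quasi-isomorphism $T(W)\to A$, where $W=k^e$ lies in degree $r$. Thus $(E^1,d^1)$ is the resolution of Corollary~\ref{free}. By Lemma~\ref{first}, the row $q=re$ of the $V_{\lambda,\mu}$-component vanishes for $p\ge2$. Its term $p=1$ is $\sD_{\alpha,\beta}(W)$ for a single pair $\alpha,\beta\vdash e$. This term is nonzero, because $W^{\otimes e}$ contains the regular representation of $S_e$. By exactness, it is the kernel of the edge map in degree $re$.
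\end{proof}

\subsection{The limit $n\to\infty$}
The limit in \eqref{ninf} is taken in each degree, along the maps induced by $g\mapsto\mathrm{diag}(g,1)$. The maps $\Lambda\Tr_n$ are compatible with these by \cite[Lemma 6.1]{BR}.

\begin{proof}[Proof of Theorem~\ref{TD}]
If $X$ is simply connected, Theorem~\ref{TC} with $r=1$ shows that $\Lambda\Tr_n$ is bijective in degree $q$ for all $n\ge q$. Hence so is the limit.

Conversely, let $\pi=\pi_1(X)$ contain an element $g\ne1$. We show that \eqref{ninf} fails to be bijective already in degree $0$. The element $t=\langle g\rangle-\langle1\rangle$ of $\rHC_0(k[\pi])$ is nonzero. If $\Tr_n(t)=0$ for all $n$, then \eqref{ninf} is not injective.

Otherwise, fix $n$ with $\Tr_n(t)\ne0$. This function vanishes at the trivial representation, so it is not constant. Choose a linear form $\phi$ on $\cO[\Rep_n(\pi)]$ with $\phi(1)=0$ and $\phi(\Tr_n(t))=1$. For $z\in k$, the invariant functions
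$$
f_l(\varrho)=\det\big(1+z(\varrho(g)-1)\big)\,,\qquad\varrho\in\Rep_l(\pi)\,,
$$
define an element $f$ of the inverse limit. The number $\phi(f_n)$ is a polynomial in $z$ with linear coefficient $1$. We may therefore choose $z$ with $\phi(f_n)\ne0$.

Let $\Delta_m:\cO[\Rep_{nm}(\pi)]\to\cO[\Rep_n(\pi)]^{\otimes m}$ be restriction along the direct sum map. Then $\Delta_m(f_{nm})=f_n^{\otimes m}$, and so
$$
\phi^{\otimes m}\Delta_m(f_{nm})=\phi(f_n)^m\ne0\qquad\text{for all }m\,.
$$
On the other hand, characters are additive: for $u\in\rHC_0(k[\pi])$,
$$
\Delta_m\Tr_{nm}(u)=\sum_{i=1}^m1\otimes\cdots\otimes\Tr_n(u)\otimes\cdots\otimes1\,.
$$
Let $P\in\sT_0(X)$ be a polynomial of degree less than $m$. Then $\Delta_m\Lambda\Tr_{nm}(P)$ is a sum of tensors, each having a factor equal to $1$, and $\phi^{\otimes m}$ kills it. Hence $f$ is not the image of any $P$, and \eqref{ninf} is not surjective.
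\end{proof}

\begin{remark}\label{charp}
Theorems~\ref{TC} and~\ref{TD} fail over a field of characteristic $p>0$. Take $X=S^3$. Since $\GL_n$ is smooth, the representation homology of $S^2$ is the exterior algebra $\Tor_*^{\cO(\GL_n)}(k,k)$, generated in degree one. The bar spectral sequence for $S^3=\Sigma S^2$ then starts from a divided power algebra on classes of total degree two. So $\HR_*(\Gamma,\GL_n)$ vanishes in odd degrees. By the splitting of Carlsson and Cohen \cite{CC}, however, $\rH^{S^1}_{2p+1}(\cL S^3;k)$ contains $\Ho_1(C_p;k)\ne0$. This class is killed by every $\Tr_n$.
\end{remark}

\end{document}
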